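\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,mathtools,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Priced}{\textup{\texttt{PricedCharity}}}

\title{Envy-Free Lotteries through Withholding a Few Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lottery over allocations of indivisible goods offers the \emph{best of both worlds} if it is envy-free in expectation and each of its outcomes is nearly envy-free. For general monotone valuations, a natural target for the outcomes is envy-freeness up to any good (EFX) with \emph{charity}, which lets an unenvied set of goods stay unallocated. This target was known to be compatible with ex-ante $\frac12$-envy-freeness. We show that no ex-ante loss is necessary: for $n$ agents with arbitrary monotone valuations, there is an \emph{exactly} envy-free lottery whose every outcome is EFX and leaves an unenvied set of at most $n-1$ goods. The lottery can be computed in pseudopolynomial time, and the bound $n-1$ is optimal for every $n \ge 2$. For subadditive valuations, we deduce a lottery over complete allocations that is ex-ante $\frac23$-envy-free and ex-post $\frac12$-EFX. Finally, if envy-freeness up to one good suffices ex post, we obtain stochastic-dominance envy-freeness in polynomial time, while withholding goods only from a fixed set of size at most $n-1$.
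\end{abstract}

\section{Introduction}
\label{sec:intro}

An allocation is \emph{envy-free} if every agent likes her own bundle at least as much as any other \citep{Foley67}. With indivisible goods this can be impossible, and there are two standard remedies. One is to randomize and ask for envy-freeness in expectation. The other is to tolerate envy that disappears when some good (EF1), or any good (EFX), is taken out of the envied bundle. For additive valuations the two remedies can be combined: there is always an envy-free lottery over EF1 allocations \citep{AFSV24}.

Outside the additive domain, the general guarantees known so far give up half of the ex-ante fairness. For subadditive valuations, \citet{FMNP24} obtain ex-ante $\frac12$-envy-freeness with outcomes that are EF1 and $\frac12$-EFX. For monotone valuations, \citet{KPVVY25} obtain ex-ante $\frac12$-envy-freeness with outcomes that are \emph{EFX with charity}, meaning that some goods may stay unallocated as long as nobody envies them as a set. When at most $n-1$ goods may stay unallocated, as in the deterministic theorem of \citet{CKMS21}, their ex-ante guarantee weakens to $\frac12$-proportionality and needs subadditivity. This leaves a basic question open: \emph{is exact ex-ante envy-freeness compatible with ex-post EFX with charity?}

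The following instance, with two agents and three goods, shows where the difficulty lies.

\begin{center}
\small
\begin{tabular}{c|ccccccc}
 & $\{g_1\}$ & $\{g_2\}$ & $\{g_3\}$ & $\{g_1,g_2\}$ & $\{g_1,g_3\}$ & $\{g_2,g_3\}$ & $\{g_1,g_2,g_3\}$\\ \hline
$a_1$ & $1$ & $0$ & $0$ & $5$ & $1$ & $5$ & $5$\\
$a_2$ & $0$ & $1$ & $0$ & $5$ & $5$ & $1$ & $5$
\end{tabular}
\end{center}

There are exactly two complete EFX allocations. In both, $a_1$ gets $g_1$ and $a_2$ gets $g_2$, and they differ in who gets $g_3$. The recipient of $g_3$ prefers her own bundle by a margin of $1$, while the other agent envies her by $4$. No lottery over these two allocations is envy-free, although withholding $g_3$ removes all envy. Thus a step that is harmless ex post can do damage ex ante that no randomization repairs. An algorithm must control how \emph{much} envy it creates.

We obtain this control from prices or, in Theorem~\ref{thm:ration}, from the \emph{information withholding} view of \citet{HSVWX20}. They split each bundle into a revealed part and a hidden part, so that nobody envies any revealed part. The important feature for us is that the split is the same for every observer, whereas EF1 lets each observer discount a different good.

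\subsection*{One Number per Bundle Is Enough.}

Since nobody envies a revealed part, it can be offered to everyone without restriction. Only the hidden part is scarce, and since it is common to all observers, access to it can be regulated by a single number. Both of our algorithms use one number per bundle.

First, the number can be a \emph{price}. We maintain bundles in which \emph{any} good may serve as the hidden one: an agent could have any proper subset of any bundle for free, yet is content to pay for her own bundle. Such an allocation is EFX, and the prices certify that its envy sums to at most zero around every cycle of agents. A duality argument turns these certificates into an envy-free lottery. The prices are only a proof device, and no money changes hands.

Second, the number can be a \emph{ration}, that is, a common upper bound on the probability with which any one agent receives the hidden good. All agents then choose from the same set of lotteries, so none envies another.

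\paragraph{Our Contributions}
Table~\ref{tab:summary} compares our results with the best earlier guarantees that we know of.
\begin{itemize}
\item Our \emph{main result} answers the above question affirmatively, for all monotone valuations and with at most $n-1$ unallocated goods (Theorem~\ref{thm:main}). The bound $n-1$ cannot be lowered for any $n \ge 2$, even for subadditive valuations (Theorem~\ref{thm:tight}).
\item For \emph{complete} allocations and subadditive valuations, we raise the ex-ante factor that accompanies ex-post $\frac12$-EFX from $\frac12$ to $\frac23$ (Theorem~\ref{thm:complete}).
\item On the \emph{computational} side, the lotteries above can be found in pseudopolynomial time. With EF1 in place of EFX, we give a polynomial-time algorithm that only compares bundles and achieves stochastic-dominance envy-freeness (Theorem~\ref{thm:ration}).
\end{itemize}

\begin{table}[ht]
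\centering
\small
\begin{tabular}{llll}
\toprule
Valuations & Ex ante & Ex post & Source\\
\midrule
Monotone & $\frac12$-EF & EFX with charity & \citet{KPVVY25}\\[2pt]
Subadditive & $\frac12$-proportional & EFX with charity, $\le n-1$ goods left & \citet{KPVVY25}\\[2pt]
Monotone & EF & EFX with charity, $\le n-1$ goods left & Theorem~\ref{thm:main}\\[2pt]
Monotone & SD-EF & EF1, $\le n-1$ goods left & Theorem~\ref{thm:ration}\\
\midrule
Subadditive & $\frac12$-EF & complete, $\frac12$-EFX, EF1 & \citet{FMNP24}\\[2pt]
Subadditive & $\frac23$-EF & complete, $\frac12$-EFX & Theorem~\ref{thm:complete}\\[2pt]
Additive & $\frac23$-EF & complete, $\frac12$-EFX, EF1 & Theorem~\ref{thm:complete}\\
\bottomrule
\end{tabular}
\caption{Guarantees for any number of agents. The algorithm of \citet{FMNP24} and that of Theorem~\ref{thm:ration} run in polynomial time.}
\label{tab:summary}
\end{table}

\section{Related Work}
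\label{sec:related}

The closest works are those of \citet{FMNP24} and \citet{KPVVY25} discussed above. The former also shows that ex-ante envy-freeness is incompatible with complete EFX allocations for two subadditive agents. Our opening example is of this kind, and Theorem~\ref{thm:tight} extends the phenomenon to $n$ agents. Exact ex-ante envy-freeness together with ex-post EFX is known in special cases, including matroid rank valuations \citep{BEF21} and two additive agents \citep{BLLLT24}. \citet{PV26} study best-of-both-worlds fairness when agents can be paid subsidies.

Leaving goods unallocated in order to obtain EFX goes back to \citet{CGH19} and \citet{CKMS21}. Our algorithm in Section~\ref{sec:prices} is a priced version of the algorithm in the latter paper, from which we take the use of minimal envied subsets and of exchanges that consume one unallocated good per unenvied agent. Without any ex-ante requirement, $n-2$ unallocated goods suffice \citep{Mahara24}, while complete EFX allocations need not exist for monotone valuations \citep{AMMSW26}.

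Our other tools also have precedents. Allocations supported by payments were characterized by \citet{HS19}, and our price adjustment is the usual one for assignment markets \citep{DGS86}. \citet{CT21} obtain envy-free lotteries by reweighting the agents, for families of allocations that are closed under exchanging bundles; EFX allocations lack this closure property. Answering a dual solution with a stationary distribution is the method of \citet{HS89} for correlated equilibria, which \citet{PR08} combined with the ellipsoid method. Equal rationing among tied applicants appears in the fractional deferred acceptance algorithm of \citet{KU15}. By contrast with these settings, our bundles must be built along with their prices or rations.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Problem instance}
There is a set $[n]=\{1,\dots,n\}$ of $n \ge 2$ agents and a set $[m]$ of goods. Agent $i$ has a valuation $v_i:2^{[m]} \to \R_{\ge 0}$ with $v_i(\emptyset)=0$. Throughout, valuations are \emph{monotone}: $v_i(X) \le v_i(Y)$ whenever $X \subseteq Y$. A valuation is \emph{subadditive} if $v_i(X \cup Y) \le v_i(X)+v_i(Y)$ for all $X,Y$, and \emph{additive} if equality holds for all disjoint $X,Y$. In statements about running time, valuations are integer-valued and accessed by value queries, and \emph{pseudopolynomial} means polynomial in $n$, $m$ and $V \coloneqq \max_i v_i([m])$.

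\paragraph{Allocation}
An \emph{allocation} $A=(A_1,\dots,A_n)$ is a tuple of pairwise disjoint, possibly empty, bundles. The goods in no bundle form the \emph{pool} $P$, and $A$ is \emph{complete} if $P=\emptyset$. Agent $h$ is \emph{unenvied} if $v_i(A_i) \ge v_i(A_h)$ for all $i$.

\begin{definition}[\textbf{Relaxations of envy-freeness}]
An allocation $A$ is \emph{EF1} if for all $i,h$ with $A_h \neq \emptyset$, some $g \in A_h$ satisfies $v_i(A_i) \ge v_i(A_h \setminus \{g\})$ \citep{LMMS04,Budish11}. It is \emph{$\alpha$-EFX} if $v_i(A_i) \ge \alpha\, v_i(A_h \setminus \{g\})$ for all $i,h$ and all $g \in A_h$, and \emph{EFX} if this holds with $\alpha=1$ \citep{CKMPSW19}.
\end{definition}

\begin{definition}[\textbf{Hidden goods}; \citealp{HSVWX20}]
An allocation $A$ is \emph{HEF with respect to} a set $S \subseteq [m]$ if $v_i(A_i) \ge v_i(A_h \setminus S)$ for all $i,h$.
\end{definition}

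\begin{remark}
If $A$ is HEF with respect to \emph{some} set that contains at most one good of each bundle, then $A$ is EF1. Moreover, $A$ is EFX if and only if it is HEF with respect to \emph{every} set that meets each nonempty bundle.
\end{remark}

\begin{definition}[\textbf{Charity}; \citealp{CKMS21}]
An allocation $A$ with pool $P$ is \emph{EFX with charity} if it is EFX and $v_i(A_i) \ge v_i(P)$ for all $i$. It is \emph{EFX with bounded charity} if, in addition, $|P|$ is smaller than the number of unenvied agents. In particular, $|P| \le n-1$.
\end{definition}

\begin{definition}[\textbf{Lotteries}]
A \emph{lottery} is a probability distribution over allocations. It has a property \emph{ex post} if every allocation in its support has that property. It is
\begin{itemize}
\item \emph{ex-ante $\alpha$-EF} if $\E[v_i(A_i)] \ge \alpha\, \E[v_i(A_h)]$ for all $i,h$, and \emph{ex-ante EF} if this holds with $\alpha=1$;
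\item \emph{ex-ante $\alpha$-proportional} if $\E[v_i(A_i)] \ge \alpha\, v_i([m])/n$ for all $i$;
\item \emph{ex-ante SD-EF} if $\Pr[v_i(A_i) \ge t] \ge \Pr[v_i(A_h) \ge t]$ for all $i,h$ and all $t \in \R$.
\end{itemize}
Integrating over $t$ shows that ex-ante SD-EF implies ex-ante EF.
\end{definition}

\section{Theoretical Results}
\label{sec:results}

We begin with the main result.

\begin{theorem}[\textbf{Envy-free lotteries with bounded charity}]
\label{thm:main}
Every instance with monotone valuations admits a lottery that is ex-ante EF and ex-post EFX with bounded charity. Such a lottery, supported on at most $n(n-1)+1$ allocations, can be computed in pseudopolynomial time.
\end{theorem}

The proof has two steps. Section~\ref{sec:prices} finds a single allocation that is supported by prices. Section~\ref{sec:duality} applies this construction to rescaled valuations and obtains the lottery.

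\subsection{Pricing the Hidden Goods}
\label{sec:prices}

\begin{lemma}
\label{lem:prices}
For any monotone valuations, there are an allocation $A$ that is EFX with bounded charity and prices $p \in \R^n_{\ge 0}$ such that
\begin{equation}
\label{eq:prices}
v_i(A_i)-p_i \;\ge\; v_i(A_h)-p_h \qquad \text{for all } i,h \in [n].
\end{equation}
If each valuation takes at most $D$ distinct values, then the algorithm \Priced{} below finds such a pair $(A,p)$ in $O(nD(n+m))$ iterations.
\end{lemma}

We first set up the notation. Given an allocation $A$ and prices $p \ge 0$, the \emph{surplus} of agent $i$ is $u_i \coloneqq v_i(A_i)-p_i$. A set $X$ of goods is \emph{coveted} if $v_i(X)>u_i$ for some $i$, that is, if somebody would rather have $X$ for free than her own bundle at its price. By monotonicity, no subset of an uncoveted set is coveted. The algorithm maintains two invariants:
\begin{itemize}
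\item[(I1)] $u_i \ge v_i(A_h)-p_h$ for all $i,h$;
\item[(I2)] no proper subset of any bundle is coveted.
\end{itemize}

Let $Z \coloneqq \{h : p_h=0\}$. For $i \neq h$, draw an arc $i \to h$ if (I1) holds with equality. Let $W$ be the set of agents outside $Z$ who cannot be reached from $Z$ along arcs. For each $h \notin Z \cup W$, let $f(h)$ be the predecessor of $h$ on a shortest path from $Z$. Thus $f(h)$ is strictly closer to $Z$ than $h$ is, and her surplus does not change if she takes over $A_h$ at price $p_h$.

To \emph{extract an offer} from a coveted set $Y$, choose an inclusion-minimal coveted set $X \subseteq Y$ and give it the price
\[
q \coloneqq \max_{i \in [n]} \big(v_i(X)-u_i\big) > 0.
\]
An agent attaining the maximum is the \emph{top bidder}. The offer $(X,q)$ gives the top bidder exactly her current surplus, it gives no agent more than her current surplus, and no proper subset of $X$ is coveted.

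\paragraph{The algorithm \Priced{}}
Start with empty bundles and zero prices. In each iteration, apply the first rule whose condition holds. Stop when there is none.
\begin{description}
\item[Rule 1 (discount).] If $W \neq \emptyset$, lower $p_h$ for every $h \in W$ by
\[
\eps \coloneqq \min\Big( \{p_h : h \in W\} \cup \{u_i-v_i(A_h)+p_h : i \notin W,\ h \in W\} \Big).
\]
\item[Rule 2 (draw from the pool).] If $P$ is coveted, extract an offer $(X,q)$ from $P$, with top bidder $h_0$. Put $h_{s+1} \coloneqq f(h_s)$ until the first index $t \ge 0$ with $h_t \in Z$. Give $(X,q)$ to $h_0$. For each $s<t$, give the old bundle of $h_s$, at its old price, to $h_{s+1}$. The old bundle of $h_t$ returns to the pool.
\item[Rule 3 (grow).] If $A_z \cup \{g\}$ is not coveted for some $z \in Z$ and $g \in P$, add $g$ to $A_z$ and keep $p_z=0$.
\item[Rule 4 (exchange).] If $|P| \ge |Z|$, choose distinct goods $g_z \in P$ for $z \in Z$. The \emph{offer of} $z \in Z$ is extracted from $A_z \cup \{g_z\}$, and $f(z)$ is defined to be its top bidder. The offer of $h \notin Z$ is $(A_h,p_h)$. Take a cycle $C$ of the map $f:[n] \to [n]$, possibly of length one, and give the offer of each $h \in C$ to $f(h)$. Goods that are now in no bundle return to the pool.
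\end{description}

\begin{proof}[Proof of Lemma~\ref{lem:prices}]
The invariants hold initially. We check that each rule is well defined, preserves the invariants, and decreases no surplus.

\emph{Rule 1.} We have $\eps>0$, because the agents in $W$ have positive prices and no arc enters $W$ from outside. Prices stay nonnegative. Each agent in $W$ gains $\eps$, and no bundle becomes cheaper by more than $\eps$, so (I1) persists for these agents. For the other agents it persists by the choice of $\eps$. Since no surplus falls, (I2) persists as well. Arcs between agents outside $W$ are unaffected, and either a price in $W$ reaches zero or a new arc enters $W$. Hence $W$ strictly shrinks.

\emph{Rule 3.} We have $u_z=v_z(A_z) \le v_z(A_z \cup \{g\}) \le u_z$, so no surplus changes. The enlarged bundle is not coveted, which gives (I1) and (I2). The set $Z$ and the arcs ending outside $Z$ are unchanged, and therefore so is $W$.

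\emph{Rules 2 and 4.} These are applied only when $W=\emptyset$. Then $Z \neq \emptyset$, and $f$ is defined at every agent outside $Z$. Iterating $f$ reaches $Z$ without repeating an agent. Hence the sequence in Rule~2 is well defined, and the cycle $C$ in Rule~4 meets $Z$. In Rule~4, every set $A_z \cup \{g_z\}$ is coveted because Rule~3 does not apply, and the offers are pairwise disjoint because the goods $g_z$ are distinct. Also, $f$ permutes $C$. Thus both rules produce an allocation.

Every agent who is given a new bundle keeps her surplus. Every bundle of the new allocation is either an old bundle at its old price or an extracted offer, so (I1) and (I2) persist. Finally, all bundles handed out have positive prices, and at least one of the recipients was in $Z$. Hence $Z$ loses an agent and gains none.

\emph{Termination.} An agent $h$ can join $Z$ only through Rule~1. When she does, her surplus has just strictly increased and now equals $v_h(A_h)$. Surpluses never decrease, so this happens at most $D$ times per agent. Since $|Z|=n$ initially, Rules~2 and~4 are applied at most $n(D+1)$ times in total. In any stretch without these two rules, Rule~1 is applied at most $n$ times, because it shrinks $W$, and Rule~3 at most $m$ times, because it shrinks $P$. This gives the stated bound. In particular, the algorithm always stops, since $D \le 2^m$.

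\emph{The output.} Inequality~\eqref{eq:prices} is (I1). Since prices are nonnegative, $v_i(A_i) \ge u_i$ for every $i$. Hence (I2) implies that $A$ is EFX, and the failure of Rule~2 implies that $v_i(A_i) \ge v_i(P)$ for every $i$. For $z \in Z$, (I1) gives $v_i(A_i) \ge u_i \ge v_i(A_z)$, so all agents in $Z$ are unenvied. The failure of Rule~4 gives $|P|<|Z|$.
\end{proof}

\subsection{From Prices to Lotteries}
\label{sec:duality}

Let $\F$ be the set of allocations that are EFX with bounded charity. For an allocation $A$, let $e(A) \in \R^{n(n-1)}$ be the vector of \emph{margins}
\[
e_{ih}(A) \coloneqq v_i(A_i)-v_i(A_h), \qquad i \neq h.
\]
A lottery is ex-ante EF exactly when its expected margins are all nonnegative. The next lemma handles one weighted sum of margins at a time. It uses the fact that $\F$ does not change when each valuation is multiplied by its own positive constant.

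\begin{lemma}
\label{lem:weights}
For every vector $w \in \R^{n(n-1)}$ with positive entries, some $A \in \F$ satisfies $\langle w,e(A) \rangle \ge 0$.
\end{lemma}

\begin{proof}
The continuous-time Markov chain on $[n]$ with transition rates $w_{ih}$ is irreducible, so it has a stationary distribution $\pi$ with positive entries. Writing $c_{ih} \coloneqq \pi_i w_{ih}$, stationarity says that
\begin{equation}
\label{eq:balance}
\sum_{h \neq i} c_{ih}=\sum_{h \neq i} c_{hi} \qquad \text{for every } i \in [n].
\end{equation}
Apply Lemma~\ref{lem:prices} to the valuations $v_i/\pi_i$. This gives an allocation $A \in \F$ and prices $p$ with $e_{ih}(A)/\pi_i \ge p_i-p_h$ for all $i \neq h$. Therefore
\[
\langle w,e(A) \rangle
= \sum_{i \neq h} c_{ih}\, \frac{e_{ih}(A)}{\pi_i}
\;\ge\; \sum_{i \neq h} c_{ih}(p_i-p_h)
= \sum_{i \in [n]} p_i \Big( \sum_{h \neq i} c_{ih}-\sum_{h \neq i} c_{hi} \Big)
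=0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\G \subseteq \F$, consider the polyhedron
\[
Q(\G) \coloneqq \big\{ w \in \R^{n(n-1)} : w_{ih} \ge 1 \text{ for all } i \neq h, \ \ \langle w,e(A) \rangle \le -1 \text{ for all } A \in \G \big\}.
\]
We claim that if $Q(\G)$ is empty, then some lottery over $\G$ is ex-ante EF. Suppose there is no such lottery. Then the convex hull of $\{e(A) : A \in \G\}$ is compact and disjoint from the nonnegative orthant. Strict separation gives a vector $w \ge 0$ with $\langle w,e(A) \rangle<0$ for all $A \in \G$. As $\G$ is finite, these inequalities survive when a small positive constant is added to every entry of $w$. A large multiple of the resulting vector lies in $Q(\G)$, which proves the claim.

By Lemma~\ref{lem:weights}, $Q(\F)$ is empty, so the desired lottery exists. The bounds on the support and on the running time are proved in Appendix~\ref{app:time}.
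\end{proof}

For subadditive valuations, the same lottery is almost proportional.

\begin{corollary}
For subadditive valuations, the lottery of Theorem~\ref{thm:main} is ex-ante $\frac{n}{n+1}$-proportional.
\end{corollary}

\begin{proof}
Every outcome satisfies $v_i([m]) \le \sum_{h} v_i(A_h)+v_i(P)$. Each of the $n+1$ terms on the right has expectation at most $\E[v_i(A_i)]$.
\end{proof}

\subsection{The Amount of Charity Is Optimal}

Recall that $n-2$ unallocated goods are enough for EFX alone. Our next result shows that ex-ante envy-freeness can require one more.

\begin{theorem}[\textbf{Tightness}]
\label{thm:tight}
For every $n \ge 2$, there is an instance with subadditive valuations in which no ex-ante EF lottery is ex-post EFX with charity and always leaves at most $n-2$ goods unallocated.
\end{theorem}

\begin{proof}
There are $2n-1$ goods, of which $n$ are named $t_1,\dots,t_n$, with indices taken modulo $n$. Let $H \coloneqq n^2+1$ and
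\[
b_i(X) \coloneqq
\begin{cases}
H & \text{if } t_{i-1} \in X \text{ and } |X| \ge 2,\\
1 & \text{otherwise, if } t_i \in X,\\
0 & \text{in all other cases.}
\end{cases}
\]
Set $v_i(X) \coloneqq H+b_i(X)$ for $X \neq \emptyset$. These valuations are monotone, and they are subadditive because every nonempty set has a value between $H$ and $2H$. Let $A$ be EFX with charity, with $|P| \le n-2$.

First, $b_i(A_i) \le 1$ for every $i$. Indeed, suppose that $b_i(A_i)=H$. Then $A_i$ contains $t_{i-1}$ and another good $g$, so EFX gives $v_{i-1}(A_{i-1}) \ge v_{i-1}(A_i \setminus \{g\}) \ge H+1$. Since $t_{i-1} \notin A_{i-1}$, this forces $b_{i-1}(A_{i-1})=H$. Repeating the argument around the cycle, all $n$ bundles have at least two goods, which is impossible.

Second, every $t_i$ is allocated. Otherwise $v_i(A_i) \ge v_i(P) \ge H+1$ and $t_i \notin A_i$, which again forces $b_i(A_i)=H$.

At least $n+1$ goods are allocated, so the bundles are not the $n$ singletons $\{t_1\},\dots,\{t_n\}$. Hence some $t_j$ lies in a bundle $A_k$ with at least two goods, and $b_{j+1}(A_k)=H$. When we add up all margins, the constant $H$ in the definition of the valuations cancels, since each bundle appears $n$ times with each sign. Thus
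\[
\sum_{i,h \in [n]} \big(v_i(A_i)-v_i(A_h)\big)
= n \sum_{i \in [n]} b_i(A_i)-\sum_{i,h \in [n]} b_i(A_h)
\;\le\; n^2-H \;<\; 0.
\]
This holds for every admissible outcome $A$, so any lottery over such outcomes has a negative expected margin.
\end{proof}

\begin{remark}
The same reasoning applies when the functions $b_i$ themselves are the valuations. In that case every admissible outcome has $b_i(A_i) \le 1$ for all $i$ and $\sum_{i,h} b_i(A_h) \ge H$. Taking $H>n^2/\alpha$ shows that, for monotone valuations, even ex-ante $\alpha$-EF is impossible for any fixed $\alpha \in (0,1]$. The example in Section~\ref{sec:intro} is the case $n=2$ and $H=5$.
\end{remark}

\subsection{Complete Allocations}

Under bounded charity, a nonempty pool comes with at least two unenvied agents. We can therefore hand out the pool at random without favoring any one agent too often.

\begin{theorem}[\textbf{Complete allocations}]
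\label{thm:complete}
For subadditive valuations, a lottery over complete allocations that is ex-ante $\frac23$-EF and ex-post $\frac12$-EFX exists and can be computed in pseudopolynomial time. For additive valuations, it can also be made ex-post EF1.
\end{theorem}

\begin{proof}
Draw $A$ from the lottery of Theorem~\ref{thm:main}. If $P=\emptyset$, let $B \coloneqq A$. Otherwise, let $z_0,\dots,z_{s-1}$ be the unenvied agents, where $s>|P| \ge 1$, and draw $\xi$ uniformly from $\{0,\dots,s-1\}$. In the subadditive case, give all of $P$ to $z_\xi$. In the additive case, give the $k$th good of $P$ to $z_{(k+\xi) \bmod s}$, so that nobody gets more than one new good. Call the resulting complete allocation $B$. Note that $v_i(B_i) \ge v_i(A_i)$ for every $i$.

If $B_h=A_h$, then the EFX condition towards $h$ still holds. If $B_h \neq A_h$, then $h$ was unenvied, so $v_i(B_h) \le v_i(A_h)+v_i(P) \le 2v_i(A_i)$ for every $i$. Hence $B$ is $\frac12$-EFX. In the additive case, removing the new good from $B_h$ leaves the unenvied bundle $A_h$, so $B$ is also EF1.

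Now fix $i$ and $h$, and condition on $A$. In the subadditive case, $h$ receives the pool with probability at most $\frac12$. In the additive case, she receives each of its goods with probability at most $\frac12$. Either way,
\[
\E[v_i(B_h) \mid A] \;\le\; v_i(A_h)+\tfrac12 v_i(P) \;\le\; v_i(A_h)+\tfrac12 v_i(A_i).
\]
Taking expectations gives $\E[v_i(B_h)] \le \frac32\, \E[v_i(A_i)] \le \frac32\, \E[v_i(B_i)]$.
\end{proof}

\subsection{Rationing the Hidden Goods}

The lottery of Theorem~\ref{thm:main} depends on cardinal values, and its pool may vary arbitrarily from one outcome to the next. If EF1 suffices ex post, both features can be avoided, and the running time becomes polynomial. The bundles and the hidden set are then fixed in advance. Chance decides only who gets which bundle and which hidden goods are withheld.

\begin{theorem}[\textbf{Polynomial-time algorithm}]
\label{thm:ration}
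For monotone valuations, one can compute in time polynomial in $n$ and $m$, using only comparisons between bundles, a partition $(B_1,\dots,B_n)$ of the goods, a set $S$ of at most $n-1$ goods with $|S \cap B_j| \le 1$ for all $j$, and an ex-ante SD-EF lottery with the following property. Every outcome matches the agents to the indices $j \in [n]$, gives the agent matched to $j$ either $B_j$ or $B_j \setminus S$, and is HEF with respect to $S$. In particular, the lottery is ex-post EF1 and always allocates every good outside $S$.
\end{theorem}

The full proof is in Appendix~\ref{app:ration}, and the idea is as follows. Agents hold fractional shares of $n$ growing bundles, each with or without its hidden good. All agents who want more of a hidden good get the same, largest, share of it. We raise these rations, at rates given by a stationary distribution, until some hidden good is no longer scarce. That good is then revealed, and a fresh good is hidden in its place. In the theorem, unlike in Theorem~\ref{thm:main}, the withheld goods are not guaranteed to be unenvied.

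\section{Future Work}

Our results do not decide whether monotone valuations always admit an ex-ante EF lottery over \emph{complete} EF1 allocations. By the argument of Section~\ref{sec:duality}, it would suffice to show that a complete EF1 allocation with prices satisfying~\eqref{eq:prices} always exists. We also leave open whether ex-ante EF can be strengthened to SD-EF in Theorem~\ref{thm:main}, and what the best ex-ante factor in Theorem~\ref{thm:complete} is.

\appendix
\section{Appendix}

\subsection{Running Time in Theorem~\ref{thm:main}}
\label{app:time}

We use the ellipsoid method in the following form \citep[Chapter~6]{GLS88}. Suppose that a polyhedron in $\R^d$ is defined by rational inequalities of encoding length at most $L$. Suppose also that an oracle, given a rational point, either confirms that the point lies in the polyhedron or returns a defining inequality that it violates. Then a deterministic algorithm decides whether the polyhedron is empty, in time polynomial in $d$ and $L$ apart from the work done by the oracle.

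The polyhedron $Q(\F)$ has dimension parameter $d=n(n-1)$, and its inequalities have integer coefficients of absolute value at most $\max\{V,1\}$. We build an oracle for it as follows. Given a rational point $w$, return an inequality $w_{ih} \ge 1$ if one is violated. Otherwise, compute the allocation $A$ of Lemma~\ref{lem:weights} and return $\langle w,e(A) \rangle \le -1$, which $w$ violates.

The oracle runs in time polynomial in $n$, $m$, $V$ and the encoding length of $w$. Indeed, $\pi$ is found by solving the linear system~\eqref{eq:balance} with $\sum_i \pi_i=1$. After multiplication by a common denominator, the valuations $v_i/\pi_i$ are integer-valued with polynomial encoding length, and each takes at most $V+1$ distinct values. By Lemma~\ref{lem:prices}, \Priced{} performs $O(n(V+1)(n+m))$ iterations on them. Surpluses start at zero and never fall, so all prices and surpluses remain integers between zero and the largest value. Each iteration takes polynomial time. In particular, a minimal coveted subset is found by deleting goods one at a time for as long as the set remains coveted.

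Since $Q(\F)$ is empty, the ellipsoid method reports this after polynomially many oracle calls. Let $\G$ be the set of allocations that the oracle produced. Every answer given is also a valid answer for $Q(\G)$, so the same run certifies that $Q(\G)$ is empty. By the claim in the proof of Theorem~\ref{thm:main}, the linear system
\[
y \ge 0, \qquad \sum_{A \in \G} y_A=1, \qquad \sum_{A \in \G} y_A\, e(A) \ge 0
\]
is feasible. It has polynomial size, so we can compute a basic feasible solution. Apart from nonnegativity there are $n(n-1)+1$ constraints, and hence this solution has at most $n(n-1)+1$ nonzero entries. \qed

\subsection{Proof of Theorem~\ref{thm:ration}}
\label{app:ration}

Recall that we seek an ex-ante SD-EF lottery whose outcomes are all HEF with respect to one set $S$ and withhold only goods from $S$.

\paragraph{Invariants}
The algorithm maintains $n$ \emph{slots}. Slot $j$ consists of a revealed set $R_j$ and a hidden set $H_j$ with $|H_j| \le 1$, and all these sets are pairwise disjoint. The slot has two \emph{options}, $R_j$ and $R_j \cup H_j$, which we treat as distinct even if $H_j=\emptyset$. Agent $i$ has a share $x^0_{ij} \ge 0$ of the first option and a share $x^1_{ij} \ge 0$ of the second, and the matrix $x^0+x^1$ is doubly stochastic. An agent \emph{holds} an option if her share of it is positive. Let $\theta_i$ be the least value, to agent $i$, of an option that she holds, and let
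\[
D_j \coloneqq \{ i \in [n] : v_i(R_j \cup H_j)>\theta_i \}
\]
be the set of agents who want more of the second option of slot $j$. We maintain the following:
\begin{itemize}
\item[(R1)] $v_i(R_j) \le \theta_i$ for all $i,j$;
\item[(R2)] $x^1_{ij} \ge x^1_{kj}$ for all $j$, all $i \in D_j$ and all $k \in [n]$.
\end{itemize}
Initially all sets are empty, $x^0$ is the identity matrix, and $x^1=0$. The algorithm then repeats whichever of the next two steps applies.

\paragraph{Revealing step}
Suppose that $D_j=\emptyset$ for some $j$. Move the content of $H_j$ into $R_j$. For every $i$, add $x^1_{ij}$ to $x^0_{ij}$ and set $x^1_{ij} \coloneqq 0$. If some good is not yet in any slot, put one such good into $H_j$. Otherwise, stop.

No $\theta_i$ changes, because an agent who held the old option $R_j$ had $\theta_i \le v_i(R_j) \le v_i(R_j \cup H_j) \le \theta_i$. Invariant (R1) holds for the new $R_j$ because $D_j$ was empty. Invariant (R2) holds for slot $j$ because all shares $x^1_{ij}$ are now zero. The other slots are unaffected.

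\paragraph{Rationing step}
Suppose that every $D_j$ is nonempty. For each agent $i$, choose an option $\omega_i$ that she holds and values at $\theta_i$, and let $s(i)$ be its slot. Consider the Markov chain on slots that moves from $k$ to $s(i)$ for a uniformly random $i \in D_k$, and let $\mu$ be a stationary distribution of this chain. For every slot $k$ and every $i \in D_k$, transfer $\eps \mu_k/|D_k|$ of agent $i$'s share from $\omega_i$ to the option $R_k \cup H_k$. Here $\eps$ is the largest number that keeps all shares nonnegative. An agent loses share only on $\omega_i$ and gains share only on options that she values above $\theta_i$. Since $\mu \neq 0$, the number $\eps$ is positive and finite, and some agent $i$ ceases to hold $\omega_i$.

Each agent's total share is unchanged. Slot $j$ gains $\eps\mu_j$ and, by stationarity, loses
\[
\eps \sum_{k \in [n]} \mu_k\, \frac{|\{ i \in D_k : s(i)=j \}|}{|D_k|} \;=\; \eps\mu_j .
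\]
Hence $x^0+x^1$ remains doubly stochastic. No $\theta_i$ decreases, so (R1) persists and no $D_j$ gains a member. All members of the old $D_j$ increase $x^1_{ij}$ by the same amount, and nobody else increases it. Thus (R2) persists.

\paragraph{Running time}
There are $m+1$ revealing steps, since each one except the last uses a new good. When agent $i$ ceases to hold an option in a rationing step, she values it at no more than $\theta_i$, so no later rationing step gives it back to her. Hence at most $2n^2$ rationing steps occur between consecutive revealing steps.

The shares have polynomial encoding length. To see this, note that the transition probabilities in a rationing step are fractions with denominator at most $n$. We can therefore choose $\mu$ so that the direction in which the shares move is a multiple of an integer vector $d$ whose entries have $\mathrm{poly}(n)$ bits. If all shares are multiples of $1/K$ before the step, then afterwards they are multiples of $1/(K|d_0|)$, where $d_0$ is the entry of $d$ for a share that drops to zero. Each step thus adds $\mathrm{poly}(n)$ bits to a common denominator. The valuations are consulted only to compare options.

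\paragraph{The lottery}
When the algorithm stops, every good is in a slot, and the slot revealed last has no hidden good. Put $B_j \coloneqq R_j \cup H_j$ and $S \coloneqq \bigcup_j H_j$, so that $|S| \le n-1$ and $B_j \setminus S=R_j$. By the Birkhoff--von Neumann theorem, we can write $x^0+x^1$, in polynomial time, as a convex combination of at most $n^2$ permutation matrices. Draw a matching of agents to slots from this combination, and independently draw $\xi$ uniformly from $[0,1)$. If agent $i$ is matched to slot $j$, she receives $B_j$ when $\xi<x^1_{ij}/(x^0_{ij}+x^1_{ij})$, and $R_j$ otherwise. This lottery has at most $n^2(n+1)$ outcomes, and each agent receives each option with probability equal to her share of it.

In every outcome $A$, each agent $i$ receives an option that she holds. By (R1), $v_i(A_i) \ge \theta_i \ge v_i(R_j)$ for all $j$. Hence $A$ is HEF with respect to $S$.

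Finally, fix agents $i,h$ and a number $t$. If $t \le \theta_i$, then $\Pr[v_i(A_i) \ge t]=1$. If $t>\theta_i$, let $J \coloneqq \{ j : v_i(B_j) \ge t \}$. By (R1), the only options worth at least $t$ to agent $i$ are the second options of the slots in $J$, and $i \in D_j$ for each $j \in J$. By (R2),
\[
\Pr[v_i(A_i) \ge t]=\sum_{j \in J} x^1_{ij} \;\ge\; \sum_{j \in J} x^1_{hj}=\Pr[v_i(A_h) \ge t].
\]
Therefore the lottery is ex-ante SD-EF. \qed

\end{document}
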